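\documentclass[10pt]{amsart}
\usepackage[marginratio=1:1,height=600pt,width=420pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ga}{\alpha}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gj}{\theta}
\newcommand{\gl}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The model for irrationally indifferent attractors]{A short proof of the trichotomy for the arithmetic model of irrationally indifferent attractors}
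\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F50 (Primary), 37E30, 37F25 (Secondary)}

\begin{abstract}
We give short proofs of Cheraghi's three theorems on his model for the renormalisation of irrationally indifferent fixed points: the construction of the model, the trichotomy for its attractor, and the classification of its invariant sets. We show that the model map is a uniform limit of explicit conjugates of a rotation. One estimate on this limit gives the continuity of the map, its recurrence, the accumulation of the hairs and the closures of the orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
A holomorphic germ $e^{2\pi i\ga}z+O(z^2)$ with $\ga\in\R\setminus\Q$ is said to have an \textbf{irrationally indifferent fixed point} at $0$. The arithmetic of $\ga$ governs the orbits near such a point \cite{Sie42,Brj71,Yoc95}. Its influence can be studied through renormalisation, in which the germ is replaced by its return map to a sector at $0$, read in a new coordinate.

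In \cite{Che23}, Cheraghi introduced an explicit model for this change of coordinate. From it he built compact sets $\M_\ga$, maps $\T_\ga$, and a renormalisation operator $\mathcal{R}_m$. In this paper we give new and much shorter proofs of the three main theorems of \cite{Che23}. The sets, the maps and the operator are exactly his, and their definitions are recalled below. We write $s$ for complex conjugation.

\begin{mainthm}[Renormalisation model]\label{T:A}
The following hold for all $\ga\in\R\setminus\Q$.
\begin{itemize}
\item[(i)] The set $\M_\ga\subset\C$ is compact, is star-like about $0$, and contains $0$ and $+1$.
\item[(ii)] The map $\T_\ga$ is a homeomorphism of $\M_\ga$ which adds $2\pi\ga$ to the argument.
\item[(iii)] If $|\ga|<1/2$, then $\mathcal{R}_m$ sends $(\T_\ga,\M_\ga)$ to $(\T_{-1/\ga},\M_{-1/\ga})$.
\item[(iv)] For integers $0\le k\le 1/|\ga|$, the product $|\T_\ga^{k}(+1)|\,(1+\min\{k,|\ga|^{-1}-k\})$ lies between two positive absolute constants.
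\item[(v)] We have $(\T_{\ga+1},\M_{\ga+1})=(\T_\ga,\M_\ga)$ and $(\T_{-\ga},\M_{-\ga})=(s\circ\T_\ga\circ s,\,s(\M_\ga))$.
\item[(vi)] The map $\ga\mapsto\M_\ga$ is continuous on $\R\setminus\Q$ for the Hausdorff metric.
\end{itemize}
\end{mainthm}

The attractor of the model is $\A_\ga=\partial\M_\ga$. Its topology is decided by the conditions of Brjuno and Herman, which are stated in Section~\ref{S:arithmetic}. The topological terms in the next theorem are defined in Section~\ref{SS:objects}.

\begin{mainthm}[Trichotomy]\label{T:B}
Let $\ga\in\R\setminus\Q$. The set $\A_\ga$ is
\begin{itemize}
\item[(i)] a Jordan curve, if $\ga$ is a Herman number;
\item[(ii)] a one-sided hairy Jordan curve, if $\ga$ is a Brjuno number which is not a Herman number;
\item[(iii)] a Cantor bouquet, if $\ga$ is not a Brjuno number.
\end{itemize}
\end{mainthm}

The set $\A_\ga\cap[0,+\infty)$ turns out to be an interval $[r_\ga,1]$. Let $\omega(z)$ be the set of limit points of the forward orbit of $z$ under $\T_\ga$.

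\begin{mainthm}[Topological dynamics]\label{T:C}
Let $\ga\in\R\setminus\Q$.
\begin{itemize}
\item[(i)] Every $z\in\A_\ga$ belongs to $\omega(z)$.
\item[(ii)] The map $\omega$ is a homeomorphism from $[r_\ga,1]$ onto the space of non-empty closed invariant subsets of $\A_\ga$, with the Hausdorff metric.
\item[(iii)] If $r_\ga\le\rho<\rho'\le1$, then $\omega(\rho)\subsetneq\omega(\rho')$. Moreover, $\omega(1)=\A_\ga$.
\item[(iv)] For Brjuno $\ga$ and $\rho\in(r_\ga,1]$, the set $\omega(\rho)$ is a one-sided hairy Jordan curve.
\item[(v)] For non-Brjuno $\ga$ and $\rho\in(r_\ga,1]$, the set $\omega(\rho)$ is a Cantor bouquet.
\end{itemize}
\end{mainthm}

Three observations shorten the proofs.

First, the composition of the first $n$ changes of coordinates, taken along each ray, is a homeomorphism $H_n$ of the whole punctured plane. If $R_\ga$ is the rotation by $2\pi\ga$, then
\[\T_\ga=\lim_{n\to\infty}H_n\circ R_\ga\circ H_n^{-1}.\]
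The convergence is exponential, uniformly for all iterates up to the $n$-th return time $Q_n$ (Proposition~\ref{P:limit}). In \cite{Che23} the map is defined on infinitely many pieces, and its continuity is checked case by case along their boundaries. Here it is continuous because it is a uniform limit. The same estimate shows that $\T_\ga^{\pm Q_n}$ tends uniformly to the identity. This gives recurrence. It also shows that every hair is accumulated from both sides, for which \cite{Che23} uses a separate combinatorial analysis.

Second, in the radial direction the changes of coordinates have a concave lower envelope, whose derivative dominates theirs. The chain rule then compares every ray with the ray through $+1$ (Lemma~\ref{L:envelope}). This gives the continuity of the curve which carries the hairs.

Third, once the inverses of Yoccoz's functions $h_r$ are truncated at $0$, the Herman condition says that certain decreasing sequences reach $0$. In this form it can be compared directly with the model (Proposition~\ref{P:Herman}). We do not need to restate it first for the nearest integer continued fraction.

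Besides the model itself, several ideas come from \cite{Che23}: the use of the symmetry and the uniform contraction of the changes of coordinates, the lower and upper height functions, the choice of a ray which stays in the middle at every level, and the comparison with $h_r^{-1}$. We prove what we need about all of these. The relation between the two continued fraction algorithms is found in \cite{Yoc95,MMY97,Che23}. Building a map as a limit of conjugates of rotations is the method of Anosov and Katok \cite{AK70}, although here the rotation number is the same at every stage. The convergence of a sequence of iterates to the identity is the uniform rigidity of \cite{GM89}. It has a counterpart for hedgehogs in the work of P\'erez-Marco, and our curves $\Gamma_n(z)$ resemble his quasi-invariant curves; see \cite{PM18}.

An earlier toy model, due to Buff and Ch\'eritat, is discussed in \cite{Che23}. The present model is linked to holomorphic maps with rotation numbers of high type in \cite{Che17}. Russell \cite{Rus25} adapts the methods of \cite{Che23} to two critical points. For the renormalisation of quadratic polynomials with arbitrary rotation number, see \cite{DLL26}. We use none of these results. The only outside input is the elementary theory of continued fractions.

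\subsection*{Conventions}
We write $\{x\}\in[0,1)$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $\equiv$ for congruence modulo $1$. We identify $\C\setminus\{0\}$ with the cylinder $(\R/\Z)\times\R$ by
\[(\gj,y)\longleftrightarrow e^{-y+2\pi i\gj},\]
and call $\gj$ the angle and $y$ the height. Thus $+1=(0,0)$, and $0$ lies at height $+\infty$. Distances on the cylinder are measured by $\|\gj-\gj'\|+|y-y'|$. On $\{y\ge-2\pi\}$, the Euclidean distance is at most a constant times this one. The letter $C$ and the symbols $O(1)$ and $\asymp$ refer to absolute constants. Throughout, $\gl=5/6$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The changes of coordinates}\label{S:coordinates}

\subsection{The formula and its basic properties}
For $r\in(0,1/2)$, $\gj\in\R/\Z$ and $y\ge-2\pi$, let
\[F_r(\gj,y)=\log\frac{|e^{r(y+3\pi)}-e^{\pi i(2\gj+r)}|}{D_r},\qquad D_r=|e^{3\pi r}-e^{\pi ir}|\asymp r.\]
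The change of coordinate of \cite[Section 2]{Che23} is the map
\[Y_r\Big(x+\frac{iy}{2\pi}\Big)=rx+\frac{i}{2\pi}F_r(rx,y).\]
We extend $F_r$ to $y<-2\pi$ by $F_r(\gj,y)=F_r(\gj,-2\pi)+\gl(y+2\pi)$. The extension does not affect the model, but it allows us to work on the whole cylinder. Derivatives in $y$ are right derivatives. Put
\[f_r(y)=F_r(-r/2,y),\qquad J_r=[1/4-r/2,\;3/4-r/2]\subset(0,1).\]
For $r\in(0,1)$ and $y\geq0$, put $\ell_r(y)=ry+\log\min\{1+y,1/r\}$.

\begin{lem}\label{L:F}
There is an absolute constant $C_0>0$ such that the following hold for all $r\in(0,1/2)$.
\begin{itemize}
\item[(i)] $F_r(0,0)=0$ and $F_r(-r,y)=F_r(0,y)$.
\item[(ii)] $f_r$ is concave, $r/2\le\partial_yF_r(\gj,y)\le f_r'(y)\le\gl$, and $|\partial_\gj F_r|\le2/r$.
\item[(iii)] $F_r(\gj,y)\ge f_r(y)\ge F_r(0,y)-1$.
\item[(iv)] For $y\ge-2\pi$, the difference $F_r(\gj,y)-ry-\log(1/r)$ is at most $C_0$. It is at least $-C_0$ if $\gj\in J_r$.
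\item[(v)] For $y\ge0$, $F_r(0,y)=\ell_r(y)+O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
It is enough to treat $y\ge-2\pi$. Put $\sigma=r(y+3\pi)\ge\pi r$ and $\zeta=e^{-\sigma+\pi i(2\gj+r)}$, so that
\begin{equation}\label{E:F}
F_r(\gj,y)=\sigma+\log|1-\zeta|-\log D_r.
\end{equation}
Part (i) holds because replacing $\gj=0$ by $\gj=-r$ conjugates $\zeta$. Differentiating, and using $e^\sigma-1\ge\sigma$, we get
\[\frac r2\le\partial_yF_r=r\Re\frac1{1-\zeta}\le\frac r{1-e^{-\sigma}}=f_r'(y)\le r+\frac r\sigma\le\frac12+\frac1\pi\le\gl,
\qquad|\partial_\gj F_r|\le\frac{2\pi}{e^\sigma-1}\le\frac2r.\]
The expression for $f_r'$ decreases with $y$, so (ii) follows. The first inequality in (iii) is $|1-\zeta|\ge1-|\zeta|$, and the second comes from the bound on $\partial_\gj F_r$. Part (iv) follows from \eqref{E:F}, since $|1-\zeta|\le2$ always, and $\Re\zeta\le0$ when $\gj\in J_r$. Finally, for $y\ge0$ we have
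\[(1-e^{-\sigma})/D_r\asymp\min\{\sigma,1\}/r\asymp\min\{1+y,1/r\}.\]
Hence $f_r=\ell_r+O(1)$, and (v) follows from (iii).
\end{proof}

In particular, each $F_r(\gj,\cdot)$ is an increasing $\gl$-Lipschitz homeomorphism of $\R$. Since $2\pi\gl+1\le2\pi$, parts (ii) and (iii) give
\begin{equation}\label{E:nest}
F_r(\gj,y-2\pi)\ge F_r(0,y)-2\pi.
\end{equation}
Taking $y=0$, we see that $F_r(\gj,\cdot)$ maps $[-2\pi,+\infty)$ into itself.

\subsection{Long compositions}
\begin{lem}\label{L:shadow}
Let $u_1,\dots,u_k$ and $v_1,\dots,v_k$ be maps of an interval into itself. If each $u_j$ is $\gl$-Lipschitz and $|u_j-v_j|\le K$, then
\[|u_1\circ\dots\circ u_k(y)-v_1\circ\dots\circ v_k(y')|\le6K+|y-y'|.\]
\end{lem}

\begin{proof}
Each step turns an error $E$ into an error of at most $\gl E+K$, and $K/(1-\gl)=6K$.
\end{proof}

\begin{lem}\label{L:envelope}
Let $\Phi=F_{r_1}(\gj_1,\cdot)\circ\dots\circ F_{r_k}(\gj_k,\cdot)$, and let $\Psi$ be the same composition with every $\gj_j$ replaced by $0$. Then $\Phi\ge\Psi-6$, and
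\[\Phi(u)-\Phi(v)\le\Psi(u)-\Psi(v)+6\qquad\text{for all }u\ge v.\]
\end{lem}

\begin{proof}
Let $f=f_{r_1}\circ\dots\circ f_{r_k}$. By Lemma~\ref{L:F}(iii), every intermediate value in the computation of $\Phi(y)$ is at least the corresponding value for $f(y)$. So $\Phi\ge f$. Since the $f_{r_j}$ are concave, Lemma~\ref{L:F}(ii) and the chain rule also give $\Phi'\le f'$. Thus $\Phi(u)-\Phi(v)\le f(u)-f(v)$. Finally, $\Psi-6\le f\le\Psi$ by Lemmas~\ref{L:F}(iii) and~\ref{L:shadow}.
\end{proof}

\section{The sets \texorpdfstring{$\M_\ga$}{M}}\label{S:M}

\subsection{Successive rotation numbers and angles}\label{SS:fractions}
Fix $\ga\in\R\setminus\Q$. Its nearest integer continued fraction consists of the numbers $\ga_n\in(0,1/2)$ and the signs $\gep_n=\pm1$ determined by
\[\ga\equiv\gep_0\ga_0,\qquad1/\ga_n\equiv\gep_{n+1}\ga_{n+1}.\]
Let $\gd_0=1$ and $\gd_n=\ga_0\cdots\ga_{n-1}\le2^{-n}$. To an angle $\gj\in\R/\Z$ we attach the sequence
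\[\gj_0=\{\gep_0\gj\},\qquad\gj_{n+1}=\{-\gep_{n+1}\gj_n/\ga_n\}.\]
Rotation by $\ga$ acts on these sequences like addition with carries.

\begin{lem}\label{L:carry}
If $\gj'=\gj+k\ga$ with $k\in\Z$, then there are integers $k_n$ such that
\[\gj_n'\equiv\gj_n+k_n\ga_n,\qquad|k_n|\le|k|\gd_n+2.\]
One may take $k_0=k$ and $k_{n+1}=\lfloor\gj_n+k_n\ga_n\rfloor$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. If the statement holds for $n$, then $\gj_n'=\gj_n+k_n\ga_n-k_{n+1}$, and so
\[\gj_{n+1}'\equiv\gj_{n+1}+\gep_{n+1}k_{n+1}/\ga_n\equiv\gj_{n+1}+k_{n+1}\ga_{n+1}.\]
Also, $|k_{n+1}|\le|k_n|\ga_n+1\le|k|\gd_{n+1}+2$.
\end{proof}

The standard continued fraction is given by $\ta_0=\{\ga\}$ and $\ta_{j+1}=\{1/\ta_j\}$. The sequence $(\ta_j)$ splits into consecutive \textbf{blocks}, of which the $n$-th is
\begin{equation}\label{E:blocks}
\text{either}\quad(r)\quad\text{or}\quad\Big(1-r,\ \frac r{1-r}\Big),\qquad\text{where }r=\ga_n.
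\end{equation}
Indeed, suppose that $\ta_j\in\{\ga_n,1-\ga_n\}$, as is true for $j=n=0$. The entries starting at $\ta_j$ then form one of these two blocks. In both cases the entry after the block is $\{1/\ga_n\}\in\{\ga_{n+1},1-\ga_{n+1}\}$. Let $N(n)$ be the index at which the $n$-th block starts. The product of the entries of that block is $\ga_n$, so $\gd_n=\ta_0\cdots\ta_{N(n)-1}$.

Let $q_{-1}=0$, $q_0=1,q_1,\dots$ be the denominators of the standard convergents. It is classical \cite{Khi64} that $\ta_0\cdots\ta_{j-1}=1/(q_j+q_{j-1}\ta_j)$, and that $q_j\ga$ differs by $\ta_0\cdots\ta_j$ from an integer prime to $q_j$. Hence $Q_n=q_{N(n)}$ satisfies
\begin{equation}\label{E:Q}
1/2\le Q_n\gd_n\le1,\qquad\|Q_n\ga\|\le\gd_n,\qquad\min_{1\le k\le Q_n}\|\gj-k\ga\|\le2\gd_n\quad\text{for all }\gj.
\end{equation}
For the last inequality, note that each multiple of $1/Q_n$ in $\R/\Z$ is within $\gd_n$ of one of these points $k\ga$.

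\subsection{Successive changes of coordinates}
For $0\le n\le m$, define
\[\Phi^\gj_{n,m}=F_{\ga_n}(\gj_n,\cdot)\circ\dots\circ F_{\ga_{m-1}}(\gj_{m-1},\cdot),\qquad\Phi^\gj_m=\Phi^\gj_{0,m},\qquad H_m(\gj,y)=(\gj,\Phi_m^\gj(y)),\]
where an empty composition is the identity. Each $\Phi^\gj_m$ is an increasing $\gl^m$-Lipschitz homeomorphism of $\R$. For $\gj=0$ all the $\gj_n$ vanish, so $\Phi^0_m(0)=0$.

\begin{lem}\label{L:H}
We have $|\Phi_m^\gj(y)-\Phi_m^{\gj'}(y)|\le6\gl^m\|\gj-\gj'\|/\gd_m$. In particular, $H_m$ is a homeomorphism of the cylinder.
\end{lem}

\begin{proof}
Fix $m$ and $y$. We have $\Phi^\gj_{n,m}(y)=G_{n,m}(\gj_n)$, where the functions $G_{n,m}$ on $\R/\Z$ are defined by letting $G_{m,m}$ be the constant $y$, and
\begin{equation}\label{E:G}
G_{n,m}(c)=F_{\ga_n}\big(c,\,G_{n+1,m}(-\gep_{n+1}c/\ga_n)\big),\qquad0\le c<1.
\end{equation}
We show by downward induction on $n$ that $G_{n,m}$ is Lipschitz on $\R/\Z$, and that $G_{n,m}(-\ga_n)=G_{n,m}(0)$. Suppose this holds for $n+1$. At $c=1$ and at $c=1-\ga_n$ we have $-\gep_{n+1}c/\ga_n\equiv-\ga_{n+1}$. By the induction hypothesis and Lemma~\ref{L:F}(i), the right side of \eqref{E:G} therefore takes the same value at $c=0$, $c=1-\ga_n$ and $c=1$. This proves both claims.

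By Lemma~\ref{L:F}(ii), the Lipschitz constants $L_n$ of $G_{n,m}$ satisfy $L_m=0$ and $L_n\le(2+\gl L_{n+1})/\ga_n$. Hence
\[L_0\le\sum_{j=0}^{m-1}\frac{2\gl^j}{\gd_{j+1}}\le\frac2{\gd_m}\sum_{j=0}^{m-1}\gl^j2^{j+1-m}\le\frac{6\gl^m}{\gd_m}.\]
So $H_m$ is continuous. It is an increasing homeomorphism on each vertical line, so its inverse is continuous too.
\end{proof}

\subsection{Definition of the sets}\label{SS:M}
Let
\[\M_\ga^m=\{(\gj,y)\mid y\ge\Phi^\gj_m(-2\pi)\}\cup\{0\},\qquad\M_\ga=\bigcap_{m\ge0}\M_\ga^m.\]
The sets $\M^m_\ga$ are compact and star-like, and they decrease by \eqref{E:nest}. They contain $+1$, since $\Phi^0_m(-2\pi)<\Phi_m^0(0)=0$.

Let us check that this is the set of \cite[Section 3]{Che23}. There, one puts $\ga_{-1}=1$ and
\[\Y_n\Big(x+\frac{iy}{2\pi}\Big)=-\gep_n\ga_nx+\frac i{2\pi}F_{\ga_n}(\ga_nx,y).\]
For $n\ge-1$, the set $I_n^0$ is the half-strip $0\le\Re w\le1/\ga_n$, $\Im w\ge-1$. The set $I_n^{j+1}$ is made of the integer translates of $\Y_{n+1}(I_{n+1}^j)$ which lie side by side over $[0,1/\ga_n]$, the last one being cut off at $\Re w=1/\ga_n$. The model is the image of $\bigcap_jI_{-1}^j$ under $w\mapsto s(e^{2\pi iw})$, with $0$ added.

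Take the functions $G_{n,m}$ with $G_{m,m}=-2\pi$. Since \eqref{E:G} also holds at $c=1$, induction on $j$ gives
\[I_n^j=\Big\{x+\frac{iy}{2\pi}\ \Big|\ 0\le x\le1/\ga_n,\ y\ge G_{n+1,n+1+j}(-\gep_{n+1}x)\Big\}.\]
The projection sends $x+iy/(2\pi)$ to $(-x,y)$, so it sends $I_{-1}^j$ onto $\M_\ga^j\setminus\{0\}$. The two definitions agree.

\section{The map \texorpdfstring{$\T_\ga$ on $\M_\ga$}{T on M}}\label{S:T}

\subsection{A limit of conjugates of the rotation}
Let $R_\ga(\gj,y)=(\gj+\ga,y)$ and $T_n=H_n\circ R_\ga\circ H_n^{-1}$.

\begin{propo}\label{P:limit}
The maps $T_n$ converge uniformly to a homeomorphism $T$ of the cylinder, which adds $\ga$ to the angle. For all $k\in\Z$, $n\ge0$ and $z$,
\begin{equation}\label{E:main}
\operatorname{dist}\big(T^k(z),T_n^k(z)\big)\le12\gl^n(|k|\gd_n+2).
\end{equation}
\end{propo}

\begin{proof}
Write $z=H_{n+1}(\gj,u)=H_n(\gj,F_{\ga_n}(\gj_n,u))$. With $k_n$ as in Lemma~\ref{L:carry},
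\[T_n^k(z)=H_n\big(\gj+k\ga,\,F_{\ga_n}(\gj_n,u)\big),\qquad
T_{n+1}^k(z)=H_n\big(\gj+k\ga,\,F_{\ga_n}(\gj_n+k_n\ga_n,u)\big).\]
By Lemma~\ref{L:F}(ii), these points are at distance at most $2|k_n|\gl^n\le2\gl^n(|k|\gd_n+2)$. Summing over the levels from $n$ on, we see that $T_n^k$ converges uniformly to a continuous map $S_k$, with the error in \eqref{E:main}. Passing to the limit in $T_n^k\circ T_n^l=T_n^{k+l}$ gives $S_k\circ S_l=S_{k+l}$. As $S_0$ is the identity, $T=S_1$ is a homeomorphism and $S_k=T^k$.
\end{proof}

Since $T_0=R_\ga$, the map $T$ changes heights by at most $36$. So it extends to a homeomorphism of $\C$ fixing $0$.

\begin{lem}\label{L:invariant}
Let $E_n\subset\R$ be closed sets such that the sets $U_n=H_n((\R/\Z)\times E_n)$ decrease. Then $T$ maps $\bigcap_nU_n$ onto itself.
\end{lem}

\begin{proof}
Let $z\in\bigcap_nU_n$. For $n\ge j$ we have $T_n^{\pm1}(z)\in U_n\subset U_j$. As $U_j$ is closed, $T^{\pm1}(z)\in U_j$.
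\end{proof}

In particular $T(\M_\ga)=\M_\ga$. We define $\T_\ga$ as the restriction of $T$ to $\M_\ga$.

This is the map of \cite[Section 4.1]{Che23}, which is defined as follows. A point $z=(\gj,y)$ of $\M_\ga$ is lifted to the points $w_n=\gj_n/\ga_n+\frac i{2\pi}(\Phi^\gj_{n+1})^{-1}(y)$. Let $n$ be the least index with $\gj_n\le1-\ga_n$. The image of $z$ is obtained from $w_n+1$ by applying $\Y_n,\dots,\Y_0$, each followed by the translation back to $0\le\Re w\le1$, and then projecting. If there is no such index, one does the same with $w_n+1-1/\ga_n$ and lets $n\to\infty$.

To compare the definitions, let $\gj'=\gj+\ga$. In both cases Lemma~\ref{L:carry} gives $\gj_j'=\gj_j+\ga_j-1$ for $j<n$, and $\gj_n'\equiv\gj_n+\ga_n$. So the point obtained from level $n$ is $T_{n+1}(z)$. This settles the second case. In the first case, for each $m>n$ we have either $\gj_m'=\gj_m$, or $\gj_m=1-\ga_m$ and $\gj_m'=0$. The latter occurs when $\gj_n=1-\ga_n$. Thus $F_{\ga_m}(\gj_m',\cdot)=F_{\ga_m}(\gj_m,\cdot)$ by Lemma~\ref{L:F}(i), and so $T_{n+1}(z)=T_{n+2}(z)=\dots=T(z)$.

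\subsection{Orbits up to a return time}
For $z=H_n(\gj,u)$, let $\Gamma_n(z)=H_n((\R/\Z)\times\{u\})$. This is the $T_n$-invariant curve through $z$.

\begin{propo}\label{P:returns}
For every $z$ in the cylinder and every $n\geq0$,
\begin{itemize}
\item[(i)] the points $T^{Q_n}(z)$ and $T^{-Q_n}(z)$ are within $C\gl^n$ of $z$;
\item[(ii)] every point of $\Gamma_n(z)$ is within $C\gl^n$ of $T^k(z)$ for some $1\le k\le Q_n$.
\end{itemize}
\end{propo}

\begin{proof}
Write $z=H_n(\gj,u)$, and suppose that $|k|\le Q_n$ and $\|\gj+k\ga-\gj'\|\le2\gd_n$. By \eqref{E:Q} and \eqref{E:main}, the point $T^k(z)$ is within $36\gl^n$ of $T_n^k(z)=H_n(\gj+k\ga,u)$. By Lemma~\ref{L:H}, the latter is within $2\gd_n+12\gl^n$ of $H_n(\gj',u)$. By \eqref{E:Q}, we may take $k=\pm Q_n$ when $\gj'=\gj$, and there is a suitable $k\in[1,Q_n]$ for every $\gj'$.
\end{proof}

\section{The renormalisation operator \texorpdfstring{$\mathcal{R}_m$}{R}}\label{S:renormalisation}
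We recall the definition from \cite[Section 5]{Che23}. For $\ga\in(0,1/2)$, the map
\[\psi(x,y)=(\ga x,F_\ga(\ga x,y)),\qquad0\le x<1,\]
is a bijection from the cylinder onto the sector $S=[0,\ga)\times\R$. The renormalisation of $\T_\ga$ is the first return map of $\T_\ga$ to $S\cap\M_\ga$, conjugated by $\psi$ and extended to fix $0$. For $\ga\in(-1/2,0)$, one conjugates by $s$, renormalises, and conjugates by $s$ again.

\begin{proof}[Proof of Theorem~\ref{T:A}]
Parts (i) and (ii) were proved in Sections~\ref{S:M} and~\ref{S:T}.

\emph{Part (v).} Replacing $\ga$ by $\ga+1$ changes none of the $\ga_n$ and $\gep_n$. Replacing it by $-\ga$ changes only $\gep_0$, and this conjugates $H_n$ and $R_\ga$ by $s(\gj,y)=(-\gj,y)$.

\emph{Part (iii).} By (v) we may assume that $\ga\in(0,1/2)$. Use primes for the objects attached to $\ga'=-1/\ga$. We have $\ga_n'=\ga_{n+1}$ for $n\geq0$, $\gep_0'=-\gep_1$, and $\gep_n'=\gep_{n+1}$ for $n\ge1$. So if $\gj=\ga x$ with $0\le x<1$, the sequence of angles attached to $x$ and $\ga'$ is $\gj_1,\gj_2,\dots$. That is,
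\[H_{n+1}(\ga x,y)=\psi\circ H_n'(x,y).\]
It follows that $\psi$ maps $\M_{\ga'}\setminus\{0\}$ onto $S\cap\M_\ga$. Let $k$ be the first return time of $\ga x$ to $[0,\ga)$ under the rotation by $\ga$. The point of return is $\ga\{x+\ga'\}$. Hence $T_{n+1}^k\circ\psi=\psi\circ T_n'$ on the vertical line over $x$. Letting $n\to\infty$ gives $T^k\circ\psi=\psi\circ T'$ on that line.

\emph{Part (iv).} If $|\ga|>1/2$, then $k\le1$, and the claim holds because $T$ changes heights by at most $36$. Otherwise put $r=|\ga|=\gd_1$. By \eqref{E:main} with $n=1$, the height of $T^k(0,0)$ is $F_r(kr,0)+O(1)$. Moreover,
\[e^{F_r(kr,0)}=\frac{|e^{3\pi r}-e^{2\pi i(kr+r/2)}|}{D_r}\asymp\frac{r+\|kr+r/2\|}r\asymp1+\frac{\|kr\|}r=1+\min\{k,1/r-k\}.\]

\emph{Part (vi).} The boundary of $\M_\ga^n$ is within $2\pi\gl^n$ of $\Gamma_n(+1)$. By Proposition~\ref{P:returns}(ii), it is therefore within $C\gl^n$ of the orbit of $+1$, which lies in $\M_\ga$. Both sets are star-like and $\M_\ga\subset\M_\ga^n$, so their Hausdorff distance is at most $C\gl^n$, uniformly in $\ga$. Now fix $n$. Near a given irrational number, $\gep_0,\dots,\gep_n$ are constant and $\ga_0,\dots,\ga_n$ vary continuously. By \eqref{E:G}, $\Phi_n^\gj(-2\pi)$ is then jointly continuous in $(\ga,\gj)$. So $\ga\mapsto\M_\ga$ is a uniform limit of the continuous maps $\ga\mapsto\M^n_\ga$.
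\end{proof}

\section{Arithmetic classes of Brjuno and Herman}\label{S:arithmetic}

\subsection{Definitions}
We use Yoccoz's definitions \cite{Yoc95,Yoc02}, in terms of the standard continued fraction, as in \cite[Section 6.1]{Che23}. Let
\[\tB_j=\sum_{i\ge j}\ta_j\cdots\ta_{i-1}\log(1/\ta_i),\qquad
h_r(y)=\begin{cases}e^y&\text{if }y\le\log(1/r),\\ r^{-1}(y-\log(1/r)+1)&\text{if }y\ge\log(1/r).\end{cases}\]
The number $\ga$ is a \textbf{Brjuno number} if $\tB_0<+\infty$. (This is classically equivalent to $\sum_jq_j^{-1}\log q_{j+1}<+\infty$.) It is a \textbf{Herman number} if for every $j\ge0$ there is $m\ge j$ with
\begin{equation}\label{E:Herman}
h_{\ta_{m-1}}\circ\dots\circ h_{\ta_j}(0)\ge\tB_m.
\end{equation}
Since $\tB_j=\ta_j\tB_{j+1}+\log(1/\ta_j)$, the $\tB_j$ are all finite or all infinite. So Herman numbers are Brjuno numbers.

Let $B_n=\sum_{j\ge n}(\gd_j/\gd_n)\log(1/\ga_j)$, so that $B_n=\ga_nB_{n+1}+\log(1/\ga_n)$. A block of length two in \eqref{E:blocks} contributes to the standard series through
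\[\log\frac1{1-r}+(1-r)\log\frac{1-r}r=\log\frac1r-r\log\frac{1-r}r.\]
As $0\le r\log\frac{1-r}r\le1/e$ and $\sum_{j\ge n}\gd_j/\gd_n\le2$, we obtain
\begin{equation}\label{E:B}
\tB_{N(n)}\le B_n\le\tB_{N(n)}+1.
\end{equation}
In particular, the $B_n$ are finite exactly when $\ga$ is a Brjuno number.

\subsection{The Herman condition in the model}
Let $\ga$ be a Brjuno number, and put $P_n=B_n+2C_0$. By Lemma~\ref{L:F}(iv),
\begin{equation}\label{E:P}
F_{\ga_n}(\gj,P_{n+1})\le P_n\qquad\text{for all }\gj.
\end{equation}
So, as $m\to\infty$, the numbers $\Phi^0_{n,m}(P_m)$ decrease to a limit $\tau_n\in[0,P_n]$. We write $\tau=\tau_0$. By continuity, $\Phi^0_n(\tau_n)=\tau$ for all $n$.

\begin{propo}\label{P:Herman}
A Brjuno number $\ga$ is a Herman number if and only if $\tau=0$.
\end{propo}

\begin{proof}
For $r\in(0,1)$, define $g_r:[0,+\infty)\to[0,+\infty)$ by
\[g_r(y)=\begin{cases}0&\text{if }0\le y\le1,\\ \log y&\text{if }1\le y\le1/r,\\ ry+\log(1/r)-1&\text{if }y\ge1/r.\end{cases}\]
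For $x,y\ge0$, we have $g_r(y)\le x$ if and only if $y\le h_r(x)$. So \eqref{E:Herman} says that
\[u_{j,m}=g_{\ta_j}\circ\dots\circ g_{\ta_{m-1}}(\tB_m)\]
is zero. The formula for $g_r$ shows that
\[g_r(y)\le ry+\log(1/r),\qquad g_r(y)\le\max\{y-1,0\},\qquad g_r(y)=\ell_r(y)+O(1).\]
By the first of these, $g_{\ta_m}(\tB_{m+1})\le\tB_m$, so $u_{j,m}$ is non-increasing in $m$.

Consider a block of length two in \eqref{E:blocks}. As $1-r>1/2$, we have $g_{1-r}(x)=(1-r)x+O(1)$. Hence
\[g_{1-r}\circ g_{r/(1-r)}(y)=ry+(1-r)\log\min\Big\{1+y,\frac{1-r}r\Big\}+O(1)=\ell_r(y)+O(1),\]
where the last step uses $r\log(1/r)\le1$. By Lemma~\ref{L:F}(v), the composition of the maps $g$ over the $n$-th block, of either length, thus differs by $O(1)$ from $F_{\ga_n}(0,\cdot)$ on $[0,+\infty)$. Lemma~\ref{L:shadow} and \eqref{E:B} now give an absolute constant $C_1$ with
\[|u_{N(n),N(m)}-\Phi^0_{n,m}(P_m)|\le C_1\qquad\text{for all }m\ge n.\]

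If $\ga$ is a Herman number, then for each $n$ we have $u_{N(n),N(m)}=0$ for all large $m$. So $\tau_n\le C_1$, and $\tau=\Phi^0_n(\tau_n)\le C_1\gl^n$ for all $n$. Thus $\tau=0$.

Conversely, suppose that $\tau=0$, so that every $\tau_n$ is zero. Given $j$, choose $n$ with $N(n)\ge j+C_1+1$, and then $m\ge n$ with $u_{N(n),N(m)}\le C_1+1$. Since $g_r(y)\le\max\{y-1,0\}$, we get $u_{j,N(m)}=0$.
\end{proof}

\section{Topology of the sets \texorpdfstring{$\A_\ga$}{A}}\label{S:topology}

\subsection{The topological objects}\label{SS:objects}
Let $\varrho:\R/\Z\to[0,1]$ vanish on a dense set and be positive on a dense set. Suppose that at every $\gj$ both one-sided upper limits of $\varrho$ equal $\varrho(\gj)$. As in \cite{Che23} (see also \cite{AO93}), the image under a homeomorphism of $\C$ of
\[\{\rho e^{2\pi i\gj}\mid0\le\rho\le\varrho(\gj)\},\qquad\text{respectively}\qquad\{\rho e^{2\pi i\gj}\mid1\le\rho\le1+\varrho(\gj)\},\]
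is called a \textbf{Cantor bouquet}, respectively a \textbf{one-sided hairy Jordan curve}.

\subsection{Height functions}
We treat $\A_\ga$ and its invariant subsets together. For Brjuno $\ga$, let
\[p(\gj)=\lim_{n\to\infty}\Phi_n^\gj(P_n).\]
The sequence decreases by \eqref{E:P}, and $p(0)=\tau$. For non-Brjuno $\ga$, we let $p=+\infty$ everywhere, and $\tau=+\infty$.

For a finite $t\in[0,\tau]$, let $t_n=(\Phi_n^0)^{-1}(t)\geq0$ and
\[b_t(\gj)=\lim_{n\to\infty}\Phi_n^\gj(t_n-2\pi)=\lim_{n\to\infty}\Phi_n^\gj(t_n).\]
The first sequence increases by \eqref{E:nest}, and the second differs from it by at most $2\pi\gl^n$. Thus $b_t(\gj)$ is a supremum of functions which are continuous in $\gj$, and continuous and increasing in $t$. It is therefore lower semi-continuous in $\gj$, and non-decreasing and left-continuous in $t$. We also have
\[b_t(0)=t,\qquad t-2\pi\le b_t\le p,\qquad\M_\ga\setminus\{0\}=\{(\gj,y)\mid y\ge b_0(\gj)\}.\]
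Here $b_t\le p$ holds in the Brjuno case because $t_n\le\tau_n\le P_n$.

\begin{propo}\label{P:continuous}
If $\ga$ is a Brjuno number, then $p=b_\tau$, and $p$ is continuous.
\end{propo}

\begin{proof}
For $m\ge n$, the contraction of $\Phi^\gj_n$ and Lemma~\ref{L:envelope}, applied to $\Phi^\gj_{n,m}$, give
\[0\le\Phi^\gj_m(P_m)-\Phi^\gj_m(\tau_m-2\pi)\le\gl^n\big(\Phi^0_{n,m}(P_m)-\Phi^0_{n,m}(\tau_m-2\pi)+6\big).\]
As $m\to\infty$, both $\Phi^0_{n,m}(P_m)$ and $\Phi^0_{n,m}(\tau_m-2\pi)$ tend to $\tau_n$. So $0\le p-b_\tau\le6\gl^n$ for all $n$, and $p=b_\tau$. This function is both a decreasing and an increasing limit of continuous functions, so it is continuous.
\end{proof}

For finite $t\in[0,\tau]$, define
\[X_t=\{(\gj,y)\in(\R/\Z)\times\R\mid b_t(\gj)\le y\le p(\gj)\}.\]
When $\ga$ is not a Brjuno number, we add the point $0$ to $X_t$, and we put $X_\infty=\{0\}$. The sets $X_t$ are compact subsets of $\C$, and they decrease as $t$ increases. Lemma~\ref{L:invariant}, with $E_n=[t_n-2\pi,+\infty)$ and, in the Brjuno case, with $E_n=(-\infty,P_n]$, shows that $T(X_t)=X_t$.

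\subsection{The hairs}
\begin{propo}\label{P:hairs}
Let $t\in[0,\tau]$ be finite.
\begin{itemize}
\item[(i)] We have $b_t=p$ on a dense subset of $\R/\Z$.
\item[(ii)] If $t<\tau$, then $b_t<p$ on a dense subset of $\R/\Z$.
\item[(iii)] At every $\gj$, both one-sided lower limits of $b_t$ equal $b_t(\gj)$.
\end{itemize}
\end{propo}

\begin{proof}
We have $b_t(\gj)<p(\gj)$ exactly when $X_t$ contains more than one point of the vertical line over $\gj$. Since $T(X_t)=X_t$, this property is invariant under the rotation by $\ga$, whose orbits are dense. So one angle suffices in each of (i) and (ii). For (ii) we take $\gj=0$.

For (i), note that $J_{\ga_n}\subset(0,1)$ is a compact interval of length $1/2>\ga_n$. Hence $\gj_n\mapsto\gj_{n+1}$ maps it continuously onto $\R/\Z$. By compactness, there is $\gj$ with $\gj_n\in J_{\ga_n}$ for all $n$. Applying the lower bound of Lemma~\ref{L:F}(iv) repeatedly, we get
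\[\Phi^\gj_{n,m}(-2\pi)\ge\sum_{j=n}^{m-1}\frac{\gd_j}{\gd_n}\Big(\log\frac1{\ga_j}-C_0\Big)-2\pi\frac{\gd_m}{\gd_n}.\]
As $m\to\infty$, the right side tends to a limit which is at least $B_n-2C_0$. If $\ga$ is not a Brjuno number, the case $n=0$ gives $b_0(\gj)=+\infty$. Otherwise,
\[b_0(\gj)\ge\Phi^\gj_n(B_n-2C_0)\ge\Phi^\gj_n(P_n)-4C_0\gl^n\longrightarrow p(\gj).\]
In both cases $b_0(\gj)=b_t(\gj)=p(\gj)$.

For (iii), lower semi-continuity shows that both lower limits are at least $b_t(\gj)$. So we may assume that $b_t(\gj)$ is finite. Then $z=(\gj,b_t(\gj))\in X_t$. By Proposition~\ref{P:returns}(i), the points $T^{Q_n}(z)$ and $T^{-Q_n}(z)$ of $X_t$ converge to $z$. Their angles $\gj\pm Q_n\ga$ lie strictly on opposite sides of $\gj$. Hence both lower limits are at most $b_t(\gj)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}
\begin{propo}\label{P:shape}
We have $\A_\ga=X_0$. If $\ga$ is a Brjuno number, then $X_\tau$ is a Jordan curve, and $X_t$ is a one-sided hairy Jordan curve for $0\le t<\tau$. Otherwise, $X_t$ is a Cantor bouquet for $0\le t<+\infty$.
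\end{propo}

\begin{proof}
Suppose first that $\ga$ is not a Brjuno number. By Proposition~\ref{P:hairs}(i), a dense set of rays meets $\M_\ga$ only at $0$. So $\A_\ga=\M_\ga=X_0$. By Proposition~\ref{P:hairs}, the function $\varrho=e^{-2\pi-b_t}$ has the properties required in Section~\ref{SS:objects}. The set $X_t$ is the corresponding bouquet, scaled by $e^{2\pi}$.

Now let $\ga$ be a Brjuno number. As $p$ is continuous, $\{y>p(\gj)\}\cup\{0\}$ is an open subset of $\M_\ga$. Every point $(\gj,y)$ of $X_0$ has $y\le p(\gj)$. So it is a limit of points $(\gj',y')$ with $y'<p(\gj')=b_0(\gj')$, and these lie outside $\M_\ga$. Thus $\A_\ga=X_0$.

By Proposition~\ref{P:continuous}, $X_\tau$ is the graph of $p$, which is a Jordan curve. For $t<\tau$, the homeomorphism $(\gj,y)\mapsto(\gj,y-p(\gj))$ of $\C$ sends $X_t$ to
\[\{\rho e^{2\pi i\gj}\mid1\le\rho\le e^{p(\gj)-b_t(\gj)}\}.\]
Let $K$ be an upper bound for $e^{p-b_t}$. The radial homeomorphism which fixes the unit disk and sends $\rho\ge1$ to $1+(\rho-1)/K$ brings this set to the form in Section~\ref{SS:objects}, with $\varrho=(e^{p-b_t}-1)/K$. The required properties of $\varrho$ follow from Proposition~\ref{P:hairs} and the continuity of $p$.
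\end{proof}

By Proposition~\ref{P:Herman}, the three cases of Theorem~\ref{T:B} are $\tau=0$, $0<\tau<+\infty$ and $\tau=+\infty$. The theorem is therefore the case $t=0$ of Proposition~\ref{P:shape}.\qed

\section{Dynamics of \texorpdfstring{$\T_\ga$ on $\A_\ga$}{T on A}}\label{S:dynamics}
The set $X_t$ meets $[0,+\infty)$ in $[e^{-\tau},e^{-t}]$. So $r_\ga=e^{-\tau}$, and the sets $X_t$ are strictly nested. Since $Q_n\to\infty$, Proposition~\ref{P:returns}(i) shows that every point is recurrent. Hence $\omega(z)$ is the closure of the forward orbit of $z$.

\subsection{Closures of orbits}
\begin{propo}\label{P:orbit}
For every $t\in[0,\tau]$, we have $\omega(e^{-t})=X_t$.
\end{propo}

\begin{proof}
We may assume that $t$ is finite. The point $z=(0,t)$ lies in the compact invariant set $X_t$, so $\omega(z)\subset X_t$.

The curve $\Gamma_n(z)$ is the graph of $\gj\mapsto\Phi_n^\gj(t_n)$, and these functions converge pointwise to $b_t$. By Proposition~\ref{P:returns}(ii), $\omega(z)$ contains every accumulation point of a sequence $z_n\in\Gamma_n(z)$. In particular it contains $(\gj,b_t(\gj))$ whenever $b_t(\gj)$ is finite.

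Next, let $b_t(\gj)<y<p(\gj)$. There are angles $\gj'$ arbitrarily close to $\gj$ with $b_t(\gj')=p(\gj')>y$. Fix one. For large $n$, the curve $\Gamma_n(z)$ is below height $y$ at $\gj$ and above it at $\gj'$, so it crosses that height in between. Thus $\omega(z)$ contains a point of height $y$ with angle between $\gj$ and $\gj'$. Letting $\gj'\to\gj$, we get $(\gj,y)\in\omega(z)$. The points of these two kinds are dense in $X_t$.
\end{proof}

\subsection{Closed invariant subsets}
\begin{propo}\label{P:classification}
Let $X\subset\A_\ga$ be non-empty and closed, with $T(X)\subset X$. Then $X=X_t$ for some $t\in[0,\tau]$.
\end{propo}

\begin{proof}
If $X=\{0\}$, then $\ga$ is not a Brjuno number and $X=X_\infty$. Otherwise, let $z=(\gj,y)$ be any non-zero point of $X$. Put $y_n=(\Phi^\gj_n)^{-1}(y)$ and $v_n=\Phi^0_n(y_n)$, so that $(0,v_n)\in\Gamma_n(z)$. Lemma~\ref{L:envelope} gives $v_n\le y+6$. By Proposition~\ref{P:returns}(ii), the distance from $(0,v_n)$ to $X$ tends to $0$. So the sequence $(0,v_n)$ is bounded, and its accumulation points lie in $X$.

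We may therefore let $t\in[0,\tau]$ be the least height of a point of $X$ with angle $0$. By Proposition~\ref{P:orbit}, $X_t\subset X$. If $t=0$, we are done. Otherwise, let $z$ be as above and let $0\le t'<t$. For all large $n$ we have $v_n>t'$. Hence $y_n>t_n'$, and $y>\Phi^\gj_n(t_n')$. In the limit, $y\ge b_{t'}(\gj)$. By left-continuity, $y\ge b_t(\gj)$, and so $z\in X_t$. Finally, if $0\in X$, then $\ga$ is not a Brjuno number and $0\in X_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:C}}
Part (i) was noted above. Parts (iii), (iv) and (v) follow from the strict nesting of the sets $X_t$, together with Propositions~\ref{P:shape} and~\ref{P:orbit}.

By Propositions~\ref{P:orbit} and~\ref{P:classification}, the map in (ii) is a bijection. Its domain is compact, so it remains to show that $t\mapsto X_t$ is continuous on $[0,\tau]$. This is a decreasing family of compact sets. Its limits at $t$ from the left and from the right are therefore
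\[\bigcap_{t'<t}X_{t'}\qquad\text{and}\qquad\overline{\bigcup_{t'>t}X_{t'}},\]
for $t>0$ and for $t<\tau$ respectively. Both sets are non-empty, closed and invariant, and both meet $[0,+\infty)$ in $[e^{-\tau},e^{-t}]$. For the second set, note that it is contained in $X_t$. By Proposition~\ref{P:classification}, both are equal to $X_t$.\qed

\end{document}
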